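\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Right}{\mathrm{Right}}
\newcommand{\ch}{\mathrm{charge}}

\title{On the distortion of metric matching with a predicted solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric matching problem, $n$ agents and $n$ items lie in an unknown metric space, and a mechanism has to find a cheap perfect matching from the agents' rankings of the items. Suppose that the mechanism also receives a predicted matching of unknown quality. It should be nearly optimal when the prediction is optimal (\emph{consistency}), and keep a good worst-case guarantee otherwise (\emph{robustness}). This problem was recently solved for the line.

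We determine, for general metrics, the threshold at which consistency becomes compatible with asymptotically optimal robustness. For every $\varepsilon>0$, any mechanism of distortion $\alpha$ can be turned in polynomial time into a randomized mechanism that is $(3+\varepsilon)$-consistent and $O_\varepsilon(\alpha)$-robust. The constant $3$ is tight: consistency $3-\varepsilon$ forces robustness at least $\varepsilon(n-1)$, whereas sublinear distortion is known to be attainable without predictions.
\end{abstract}

\section{Introduction}

Matching agents to items on the basis of rankings is a basic task in social choice. An instance consists of a set $A$ of $n$ agents, a set $B$ of $n$ items, and a strict order $\succ_a$ on $B$ for each $a\in A$. A metric $d$ on $A\cup B$ is \emph{compatible} with the instance if $b\succ_a b'$ implies $d(a,b)\le d(a,b')$. As usual in this area, distinct points may be at distance zero. A perfect matching $M$ has $\cost_d(M)=\sum_{a\in A}d(a,M(a))$, and $\opt(d)$ is the minimum of this cost. A \emph{lottery} is a probability distribution over perfect matchings, and its cost is the expected cost. A mechanism sees the rankings, but not the metric, and outputs a lottery. Its \emph{distortion} is at most $\alpha$ if the output always costs at most $\alpha\,\opt(d)$ for every compatible $d$.

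Caragiannis et al.~\cite{CFFHT} proved that Random Serial Dictatorship has distortion at most $n$. Anari, Charikar and Ramakrishnan~\cite{ACR} gave a deterministic mechanism of distortion $O(n^2)$, and showed that every mechanism has distortion $\Omega(\log n)$. Very recently, Charikar et al.~\cite{CHHHR} obtained distortion $o(n)$.

In view of the lower bound, it is natural to give the mechanism side information, such as a matching computed from estimated distances. This information may be wrong. A mechanism that receives a predicted matching is \emph{$c$-consistent} if its output costs at most $c\,\opt(d)$ for every compatible $d$ in which the prediction is optimal. It is \emph{$\gamma$-robust} if its distortion is at most $\gamma$ whatever the prediction is. Trade-offs of this kind have been studied for metric voting~\cite{BFGT} and in the utilitarian model~\cite{FKV}. For metric matching, the only solved case that we know of is the line. There, Filos-Ratsikas et al.~\cite{FGLRV} achieved distortion $3$, and Hastings and Richter~\cite{HR} showed how to use a prediction while keeping robustness $3$.

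For general metrics, it was not known, to our knowledge, whether any constant consistency is compatible with robustness of the optimal order. Tossing a coin between the prediction and a good mechanism does not work. The optimum can be zero while the prediction has positive cost, so following the prediction with any fixed positive probability gives unbounded distortion.

\paragraph{Our results and techniques.}
We settle this question with the best possible constant. For every $\varepsilon>0$ there is $C=2^{O(1/\varepsilon)}$ with the following property. Given the rankings and any two lotteries $P$ and $Q$, one can compute in polynomial time a lottery $X$ such that
\begin{equation}\label{eq:intro}
\cost_d(X)\le\min\bigl\{(3+\varepsilon)\cost_d(P),\ C\cost_d(Q)\bigr\}
\quad\text{for all compatible } d .
\end{equation}
Let $P$ be the prediction and let $Q$ be the output of a mechanism of distortion $\alpha$. Then $X$ is $(3+\varepsilon)$-consistent and $C\alpha$-robust, and its guarantee degrades only linearly with the cost of the prediction. Since $Q$ is a black box, every later improvement of $\alpha$ carries over. Conversely, consistency below $3$ forces linear robustness, already for tree metrics.

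Our proof has some resemblance to the analysis by Bauckholt, Pashkovich and Sanit\`a~\cite{BPS} of the algorithm of Huang and Kavitha~\cite{HK} for stable marriage with one-sided ties. In that algorithm every man has two proposals, so the accepted proposals form a graph of maximum degree two. The analysis in~\cite{BPS} moves charges by \emph{jumps} from one end of a path in this graph to the other. Its decisive step finds two consecutive men on an alternating path who \emph{point} in opposite directions.

In our setting, by a minimax argument, it suffices to handle two compatible metrics at once. Each agent proposes to her partner in an optimal matching of each metric, which again gives a graph of degree two. A pointing argument shows that every walk in this graph splits into a part that is short in one metric and a part that is short in the other. We then let selected agents jump to the far end of an interval, and pay for the jumps by a charging scheme. The new difficulty is that these intervals are nested. Losing a constant factor per level of nesting would give a polynomial bound, as happens for the greedy matching heuristic~\cite{RT}. Our scheme loses nothing from one level to the next.

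\smallskip
\noindent{\bf Remark:} We share terminology with~\cite{BPS,HK}, but use none of their theorems. The inequality in Lemma~\ref{lem:split} is modelled on Frink's chain lemma from metrization theory~\cite{Frink}. Our mechanism is randomized, and we do not know whether \eqref{eq:intro} can be achieved by a single matching, or with $\varepsilon=0$ and constant $C$.

\section{The mechanism}\label{sec:mechanism}

Throughout, we fix a rational $\varepsilon\in(0,1/7]$ and put
\[
J=\lceil 24/\varepsilon\rceil,\qquad \tau=3+18\varepsilon,\qquad C=6^{3J+3}/\varepsilon^9 .
\]
We prove \eqref{eq:intro} with $\tau$ in place of $3+\varepsilon$, which is equivalent after rescaling $\varepsilon$.

\subsubsection*{What is the output.}
We identify a lottery with its doubly stochastic matrix of marginal probabilities. Given $P$ and $Q$, the mechanism finds a doubly stochastic matrix $X$ such that
\begin{equation}\label{eq:lp}
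\cost_d(X)\le\tau\cost_d(P)\quad\text{and}\quad\cost_d(X)\le C\cost_d(Q)
\quad\text{for all compatible } d .
\end{equation}
It outputs a Birkhoff--von Neumann decomposition of $X$.

\subsubsection*{How the output is computed.}
The compatible metrics form a cone $\{d: Gd\ge0\}$, where the $O(n^3)$ rows of $G$ express nonnegativity, the triangle inequalities and the rankings. By Farkas' lemma, a linear form $v^{\top}d$ is nonnegative on this cone if and only if $v=G^{\top}y$ for some $y\ge0$. Hence \eqref{eq:lp} is equivalent to a linear program of polynomial size in $X$ and two vectors of multipliers. What has to be proved is that this program is feasible.

\subsubsection*{How agents propose.}
Proposals are used only in the analysis. Fix two compatible metrics $\lambda$ and $\rho$, with optimal matchings $M_\lambda$ and $M_\rho$. Each agent $a$ proposes to $M_\lambda(a)$ and to $M_\rho(a)$. Each item then holds two proposals, so the proposals form disjoint cycles, possibly of length two. We traverse each cycle so that $M_\lambda(a)$ is to the left of $a$ and $M_\rho(a)$ is to her right.

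\subsubsection*{Useful properties and notation.}
We write $b\succeq_a b'$ if $b\succ_a b'$ or $b=b'$. For every compatible metric $d$,
\begin{equation}\label{eq:double}
b\succeq_a b'\quad\Longrightarrow\quad d(b,b')\le d(a,b)+d(a,b')\le 2d(a,b').
\end{equation}

A \emph{walk} is any sequence $z_0,a_1,z_1,\dots,a_m,z_m$ of items $z_t$ and agents $a_t$, where $m\ge0$ and repetitions are allowed. Its \emph{positions} are $0,\dots,m$ and its \emph{steps} are $1,\dots,m$. Step $t$ has \emph{left length} $l_t=\lambda(a_t,z_{t-1})$ and \emph{right length} $r_t=\rho(a_t,z_t)$. For $p\le q$, the \emph{interval} $[p,q]$ consists of the steps $p+1,\dots,q$, and we write
\[
l(p,q)=\sum_{t=p+1}^{q}l_t,\qquad r(p,q)=\sum_{t=p+1}^{q}r_t,\qquad
\lambda_{p,q}=\lambda(z_p,z_q),\qquad \rho_{p,q}=\rho(z_p,z_q).
\]
Different occurrences of an agent or an item in a walk are treated as separate copies.

\section{Analysis of walks}\label{sec:walks}

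The lengths $l_t$ and $r_t$ control each edge of a walk in only one of the two metrics. In this section we show that the rankings supply the missing control. All statements apply to arbitrary walks.

\subsection*{Pointing}

For a parameter $\kappa>0$, define
\[
\beta(p,q)=2\sum_{t=p+1}^{q}(\kappa l_t+r_t)+\sum_{t=p+1}^{q-1}(r_t+\kappa l_{t+1}).
\]
Then $\beta(p,q)\le3\bigl(\kappa\, l(p,q)+r(p,q)\bigr)$, and
\begin{equation}\label{eq:beta}
\beta(p,q)=\beta(p,t)+\beta(t,q)+r_t+\kappa l_{t+1}\qquad\text{for } p<t<q .
\end{equation}

\begin{definition}
An interval $[p,q]$ is \emph{$\rho$-short} if $\rho_{p,q}\le\beta(p,q)$, and \emph{$\lambda$-short} if $\kappa\lambda_{p,q}\le\beta(p,q)$. It \emph{splits at $h$}, where $p\le h\le q$, if $[p,h]$ is $\rho$-short and $[h,q]$ is $\lambda$-short.
\end{definition}

By \eqref{eq:beta} and the triangle inequality, the concatenation of two $\rho$-short intervals is $\rho$-short. The same holds for $\lambda$-short intervals.

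\begin{lemma}\label{lem:split}
Every interval splits at some position.
\end{lemma}

\begin{proof}
Let $[p,q]$ be a counterexample with the fewest steps. It is neither $\rho$-short nor $\lambda$-short, so $p<q$.

No interval $[p,t]$ with $p<t<q$ is $\rho$-short. Otherwise, take $h$ at which $[t,q]$ splits; then $[p,q]$ also splits at $h$. Symmetrically, no interval $[t,q]$ with $p<t<q$ is $\lambda$-short. Hence, for $p<t<q$, the interval $[p,t]$ can split only at $p$, and $[t,q]$ can split only at $q$. Thus
\begin{equation}\label{eq:proper}
[p,t]\text{ is $\lambda$-short and }[t,q]\text{ is $\rho$-short, for all } p<t<q .
\end{equation}

Say that $a_t$ \emph{points left} if $z_p\succeq_{a_t}z_q$, and that she \emph{points right} otherwise. If $a_{p+1}$ pointed right, then \eqref{eq:double} would give $\kappa\lambda_{p,q}\le2\kappa l_{p+1}\le\beta(p,q)$. If $a_q$ pointed left, then $\rho_{p,q}\le2r_q\le\beta(p,q)$. Both are impossible. So there is $t$ with $p<t<q$ such that $a_t$ points left and $a_{t+1}$ points right. By \eqref{eq:double} and \eqref{eq:proper},
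\begin{align*}
\rho_{p,q}&\le 2\rho(a_t,z_q)\le 2\bigl(r_t+\beta(t,q)\bigr),\\
\kappa\lambda_{p,q}&\le 2\kappa\lambda(a_{t+1},z_p)\le 2\bigl(\kappa l_{t+1}+\beta(p,t)\bigr).
\end{align*}
By \eqref{eq:beta}, the right-hand sides sum to $2\beta(p,q)$. But both left-hand sides exceed $\beta(p,q)$, a contradiction.
\end{proof}

\subsection*{Jumps}

\begin{definition}
A \emph{grouping} of an interval is a partition of its steps into nonempty intervals, called \emph{groups}. The \emph{leader} of a group $[s-1,t]$ is $a_s$, and her \emph{jump} is the pair $(a_s,z_t)$. The \emph{reach} of the group is $\rho(a_s,z_t)$, and its \emph{excess} is $\max\{0,\lambda(a_s,z_t)-l_s\}$.
\end{definition}

A group $[s-1,t]$ satisfies $\lambda_{s-1,t}\le l_s+\lambda(a_s,z_t)$. Therefore, if $[p,q]$ has a grouping of total excess $E$, then
\begin{equation}\label{eq:span}
\lambda_{p,q}\le 2\,l(p,q)+E .
\end{equation}

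\begin{lemma}\label{lem:round}
For every walk with $m$ steps and every $\kappa>0$, there are a position $h$ and a grouping of $[h,m]$ such that
\begin{itemize}
\item[(a)] $\rho_{0,h}\le 3\bigl(\kappa\,l(0,h)+r(0,h)\bigr)$;
\item[(b)] each group $[s-1,t]$ has reach at most $3u$ and excess at most $12u/\kappa$, where $u=\kappa\,l(s,t)+r(s-1,t)$.
\end{itemize}
\end{lemma}

Note that $u$ does not involve the left length of the leader.

\begin{proof}
We form the groups from right to left, starting with $t=m$. If every interval ending at $t$ is $\rho$-short, we stop with $h=t$, and (a) holds. Otherwise let $s$ be largest such that $[s-1,t]$ is not $\rho$-short. We make $[s-1,t]$ a group and continue from position $s-1$.

Since $[s,t]$ is $\rho$-short, the reach is at most $r_s+\beta(s,t)\le3u$. If $z_t\succeq_{a_s}z_{s-1}$, the excess is zero. Otherwise \eqref{eq:double} gives
\[
2\kappa l_s\le\beta(s-1,t)<\rho_{s-1,t}\le2\rho(a_s,z_t)\le6u .
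\]
By Lemma~\ref{lem:split}, the group splits at some position $g$. If $g\ge s$, then both $[s-1,g]$ and $[g,t]$ are $\rho$-short, and so is the group, which is false. Hence $g=s-1$, and the group is $\lambda$-short. Its excess is at most
$\lambda_{s-1,t}\le 3(\kappa l_s+u)/\kappa\le12u/\kappa$.
\end{proof}

Repeating this construction at several scales, and choosing the best one, makes the dependence of the excess on the left lengths arbitrarily small.

\begin{lemma}\label{lem:jumps}
Let $\delta\in(0,1]$ and $K=6^J/\delta$. Every walk with $m$ steps has a position $h$ and a grouping of $[h,m]$ such that
\begin{itemize}
\item[(a)] $\rho_{0,h}\le\delta\,l(0,m)+K\,r(0,m)$;
\item[(b)] the total reach is at most $\delta\,l(h,m)+K\,r(h,m)$;
\item[(c)] the total excess is at most $\varepsilon\,l(h,m)+K\,r(h,m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa_j=6^{j-1}/K$ for $j=1,\dots,J$, so that $6\kappa_J=\delta$. We perform $J$ rounds. In round $j$, apply Lemma~\ref{lem:round} to the current walk with parameter $\kappa_j$. Discard the ungrouped prefix, and replace each group $[s-1,t]$ by the single step $z_{s-1},a_s,z_t$. In the new walk a leader keeps her left length, and her right length is the reach of her group.

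Every group of every round corresponds to an interval of the original walk with the same leader, reach and excess. Let $h$ be the original position at which the final walk starts. This position survives all rounds. So, for each $j$, the groups of round $j$ to the right of $h$ form a grouping of $[h,m]$.

Fix $g\in\{0,h\}$, and consider only steps to the right of position $g$. Among the steps present at the start of round $j$, let $R_j$ be the total right length, and let $L_j$ be the total left length of those whose agents do not become leaders in this round. Put $U_j=\kappa_jL_j+R_j$. Each agent disappears at most once, so $\sum_jL_j\le l(g,m)$. Moreover, $R_1=r(g,m)$, and $R_{j+1}\le3U_j$ by Lemma~\ref{lem:round}(b). Thus
\[
\frac{U_1}{\kappa_1}=L_1+K\,r(g,m),\qquad
\frac{U_{j+1}}{\kappa_{j+1}}\le L_{j+1}+\frac12\cdot\frac{U_j}{\kappa_j}.
\]
Summing over the rounds gives
\begin{equation}\label{eq:sumU}
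\sum_{j=1}^{J}\frac{U_j}{\kappa_j}\le2\bigl(l(g,m)+K\,r(g,m)\bigr).
\end{equation}

Take $g=0$. The discarded prefixes concatenate to $[0,h]$. By Lemma~\ref{lem:round}(a) and \eqref{eq:sumU},
\[
\rho_{0,h}\le3\sum_jU_j\le6\kappa_J\bigl(l(0,m)+K\,r(0,m)\bigr),
\]
which implies (a).

Now take $g=h$, and write $T=l(h,m)+K\,r(h,m)$. By \eqref{eq:sumU}, some round $j$ has $U_j/\kappa_j\le2T/J$. The grouping of $[h,m]$ from this round has total reach at most $3U_j\le\delta T$, and total excess at most $12U_j/\kappa_j\le24T/J\le\varepsilon T$. This implies (b) and (c).
\end{proof}

\section{Charging scheme}\label{sec:charging}

We now construct a matching that is cheap in the metric $\lambda+\rho$. Until Theorem~\ref{thm:two}, all costs refer to this metric. We use the constants
\[
\sigma=1+7\varepsilon,\qquad K_1=\frac{6^J}{\varepsilon^2},\qquad
\eta=\frac{\varepsilon^2}{6K_1},\qquad K_2=\frac{6^J}{\varepsilon\eta}.
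\]
Here $K_1$ and $K_2$ are the constants of Lemma~\ref{lem:jumps} for $\delta=\varepsilon^2$ and $\delta=\varepsilon\eta$, respectively. Note that $\sigma\le2$, $\eta\le\varepsilon$ and $C=6K_2/\eta$.

\begin{definition}
An interval $[p,q]$ is \emph{heavy} if $\rho_{p,t}>\varepsilon\lambda_{p,t}$ for all $t$ with $p<t\le q$. An interval $F=[p,e]$ is a \emph{block} if $e$ is the first position after $p$ with $\rho_{p,e}\le\varepsilon\lambda_{p,e}$. The \emph{core} of $F$ is the heavy interval $[p,e-1]$, which may be empty. The \emph{stopper} of $F$ is $a_e$, and its \emph{weight} is $\omega(F)=\lambda(a_e,z_p)$.
\end{definition}

\begin{definition}
A \emph{right assignment} of $[p,q]$ is a bijection from $a_{p+1},\dots,a_q$ to $z_{p+1},\dots,z_q$. Its minimum cost is denoted by $\Right(p,q)$. A \emph{left assignment} uses $z_p,\dots,z_{q-1}$ instead.
\end{definition}

A right assignment of the core of a block $[p,e]$ extends to a left assignment of the block: the stopper \emph{jumps back} to $z_p$. The charging scheme follows three rules.

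\begin{enumerate}
\item Each step $t$ starts with a charge of $\tau l_t+Cr_t$. We write $\ch(p,q)=\tau\,l(p,q)+C\,r(p,q)$.
\item A heavy interval $[p,q]$ pays for a right assignment and retains $\sigma\lambda_{p,q}$.
\item A core passes what it retains to the stopper of its block. The stopper uses it, together with her own charge, to pay for her jump and to contribute to the enclosing heavy interval.
\end{enumerate}

We first bound the cost of jumping back, and then show that the second rule can always be followed.

\begin{lemma}\label{lem:back}
For a block $F=[p,e]$, assigning $a_e$ to $z_p$ costs at most $(1+2\varepsilon)\omega(F)+r_e$.
\end{lemma}

\begin{proof}
The $\lambda$-distance is $\omega(F)$. If $z_p\succeq_{a_e}z_e$, then $\rho(a_e,z_p)\le r_e$. Otherwise $\lambda_{p,e}\le2\omega(F)$ by \eqref{eq:double}, and so $\rho(a_e,z_p)\le r_e+\rho_{p,e}\le r_e+2\varepsilon\omega(F)$.
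\end{proof}

\begin{lemma}\label{lem:heavy}
Every heavy interval $[p,q]$ satisfies
\[
\Right(p,q)+\sigma\lambda_{p,q}\le\ch(p,q).
\]
\end{lemma}

\begin{proof}
We use induction on $q-p$, the case $p=q$ being trivial. We cut $[p,q]$ into \emph{pieces} from right to left, starting with $t=q$.

Suppose that $[p,t]$ remains, with $t>p$. Let $s\in\{p,\dots,t\}$ be smallest such that $\rho_{u,t}\le\eta\lambda_{u,t}$ for all $u$ with $s\le u\le t$. Since $[p,q]$ is heavy and $\eta\le\varepsilon$, we have $s>p$. By minimality,
\begin{equation}\label{eq:stop}
\rho_{s-1,t}>\eta\lambda_{s-1,t}.
\end{equation}
For $s\le u<t$, the block starting at $u$ ends at or before $t$, again because $\eta\le\varepsilon$. So $[s,t]$ is a concatenation of blocks, possibly of none. The end items and the stoppers of these blocks form a walk, in which the left lengths are the weights of the blocks and the stoppers keep their right lengths. Apply Lemma~\ref{lem:jumps} to this walk with $\delta=\varepsilon\eta$. Let $h$ be the resulting position, numbered as in the original walk.

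\begin{itemize}
\item If $h<t$, then $[h,t]$ becomes a \emph{plain} piece. It consists of blocks, whose stoppers are grouped by Lemma~\ref{lem:jumps}. Each leader jumps to the right end of her group, and every other stopper jumps back. The \emph{width} of the piece is $\rho_{h,t}$. The blocks in $[s,h]$ are forgotten.
\item If $h=t$, then $[s-1,t]$ becomes a \emph{headed} piece. It consists of its \emph{head} $a_s$ and the blocks in $[s,t]$. The head jumps to $z_t$, and every stopper jumps back. The \emph{width} of the piece is $\rho(a_s,z_t)$.
\end{itemize}

We continue from the left end of the new piece until we reach $p$. Call the heads and the stoppers of the blocks in the pieces \emph{outer} agents. In each piece, the jumps of the outer agents use exactly once the right end of the piece and each position strictly inside it at which a block starts. Hence these jumps, together with right assignments of the cores, form a right assignment of $[p,q]$.

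Let $H$ be the total left length of the heads, $\Omega$ the total weight of the blocks in the pieces, $R$ the total right length of the outer agents, and $W$ the total width of the pieces.

\begin{claim}\label{cl:cost}
The jumps of the outer agents cost at most $H+(1+5\varepsilon)\Omega+(4K_2/\eta)R$. Moreover, $W\le3\eta\Omega+K_2R$.
\end{claim}

\begin{proof}
It suffices to consider one piece. Let $\Omega'$ and $R'$ be its contributions to $\Omega$ and $R$.

Suppose that the piece is plain. The jump of a leader costs at most the weight of her block plus the excess and the reach of her group. By Lemma~\ref{lem:jumps}(b),(c) and Lemma~\ref{lem:back}, the total cost is at most
\[
(1+2\varepsilon)\Omega'+R'+(\varepsilon+\varepsilon\eta)\Omega'+2K_2R'\le(1+4\varepsilon)\Omega'+3K_2R'.
\]
By the choice of $s$, and by \eqref{eq:span} applied to the walk of stoppers, the width is
\[
\rho_{h,t}\le\eta\lambda_{h,t}\le\eta\bigl((2+\varepsilon)\Omega'+K_2R'\bigr)\le3\eta\Omega'+K_2R'.
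\]

Suppose that the piece is headed, with width $w$. By Lemma~\ref{lem:jumps}(a),
\[
w\le r_s+\rho_{s,t}\le\varepsilon\eta\Omega'+K_2R'.
\]
If $z_t\succeq_{a_s}z_{s-1}$, then $\lambda(a_s,z_t)\le l_s$. Otherwise $\rho_{s-1,t}\le2w$ by \eqref{eq:double}, and \eqref{eq:stop} gives $\lambda(a_s,z_t)\le l_s+2w/\eta$. In both cases the jump of the head costs at most
\[
l_s+3w/\eta\le l_s+3\varepsilon\Omega'+(3K_2/\eta)R'.
\]
By Lemma~\ref{lem:back}, the stoppers add at most $(1+2\varepsilon)\Omega'+R'$.
\end{proof}

The next claim is what prevents a loss at each level of nesting. The inner blocks contribute only an $\varepsilon$-fraction of their weight to the distance between the ends of $[p,q]$.

\begin{claim}\label{cl:span}
We have $\lambda_{p,q}\le(2+2\varepsilon)H+\varepsilon\Omega+(K_2/\eta)R$.
\end{claim}

\begin{proof}
Let $u_0<\dots<u_{k-1}$ be the left ends of the $k\ge0$ headed pieces, and put $u_k=q$. Consider the walk with items $z_{u_0},\dots,z_{u_k}$ whose agents are the heads. Its total left length is $H$. Let $R^*$ be its total right length. Between the end of a headed piece and the next $u_i$ there are only plain pieces, and the same holds between $p$ and $u_0$. So the triangle inequality gives $\rho_{p,u_0}+R^*\le W$.

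Apply Lemma~\ref{lem:jumps} to this walk with $\delta=\varepsilon^2$, and let $g\in\{u_0,\dots,u_k\}$ be the resulting position. Since $[p,q]$ is heavy, part (a) gives
\[
\varepsilon\lambda_{p,g}\le\rho_{p,g}\le\rho_{p,u_0}+\varepsilon^2H+K_1R^*\le\varepsilon^2H+K_1W .
\]
Part (c) and \eqref{eq:span} give $\lambda_{g,q}\le(2+\varepsilon)H+K_1W$. Therefore
\[
\lambda_{p,q}\le(2+2\varepsilon)H+\frac{2K_1}{\varepsilon}W=(2+2\varepsilon)H+\frac{\varepsilon}{3\eta}W .
\]
The bound on $W$ from Claim~\ref{cl:cost} completes the proof.
\end{proof}

Since $\sigma\le2$, we have $1+5\varepsilon+\sigma\varepsilon\le\sigma$. Also $1+\sigma(2+2\varepsilon)=3+16\varepsilon+14\varepsilon^2\le\tau$. Thus the two claims yield
\begin{equation}\label{eq:outer}
(\text{cost of the outer agents})+\sigma\lambda_{p,q}\le\tau H+\sigma\Omega+CR .
\end{equation}

Let $F=[v,e]$ be a block in one of the pieces. Its core is heavy and has fewer steps than $[p,q]$, and $\omega(F)\le l_e+\lambda_{v,e-1}$. By the induction hypothesis and $\sigma\le\tau$,
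\begin{equation}\label{eq:block}
\Right(v,e-1)+\sigma\omega(F)+Cr_e\le\ch(v,e).
\end{equation}
Sum \eqref{eq:block} over these blocks and add the charges of the heads. This shows that $\ch(p,q)$ is at least $\tau H+\sigma\Omega+CR$ plus the cost of optimal right assignments of all the cores. Together with \eqref{eq:outer}, this proves the lemma.
\end{proof}

\begin{theorem}\label{thm:two}
Any two compatible metrics $\lambda$ and $\rho$ satisfy
\[
\opt(\lambda+\rho)\le\tau\,\opt(\lambda)+C\,\opt(\rho).
\]
\end{theorem}

\begin{proof}
Consider a cycle $z_0,a_1,z_1,\dots,a_m,z_m=z_0$ of proposals, with $M_\lambda(a_t)=z_{t-1}$ and $M_\rho(a_t)=z_t$. The charges of all cycles sum to $\tau\,\opt(\lambda)+C\,\opt(\rho)$. So it suffices to match the agents of this cycle to its items at cost at most $\ch(0,m)$.

Repeat the cycle periodically. A block starts at every position $p$, because $\rho_{p,p+m}=0$. Cut the periodic walk into consecutive blocks, starting from position $0$. Two of the block ends are congruent modulo $m$. Hence some interval $[p,p+km]$ with $k\ge1$ is a concatenation of blocks.

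By Lemma~\ref{lem:heavy}, inequality \eqref{eq:block} holds for every block. By Lemma~\ref{lem:back}, every block therefore has a left assignment whose cost is at most its charge. Together these form a left assignment of $[p,p+km]$ of cost at most $k\cdot\ch(0,m)$. It uses each agent and each item of the cycle exactly $k$ times, so it defines a $k$-regular bipartite multigraph on them. By K\H{o}nig's theorem, this multigraph decomposes into $k$ perfect matchings. The cheapest of them costs at most $\ch(0,m)$.
\end{proof}

\begin{theorem}\label{thm:main}
For all rankings and all lotteries $P$ and $Q$, the system \eqref{eq:lp} has a solution. Consequently, the mechanism of Section~\ref{sec:mechanism} computes in polynomial time a lottery $X$ with
\[
\cost_d(X)\le\min\bigl\{(3+18\varepsilon)\cost_d(P),\ C\cost_d(Q)\bigr\}
\]
for every compatible metric $d$, where $C=2^{O(1/\varepsilon)}$.
\end{theorem}

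\begin{proof}
Let $\mathcal X$ be the polytope of doubly stochastic matrices, and let $\mathcal D$ be the polytope of compatible metrics with all distances at most $1$. The function
\[
\Phi\bigl(X,(\lambda,\rho)\bigr)=\cost_{\lambda+\rho}(X)-\tau\cost_\lambda(P)-C\cost_\rho(Q)
\]
is affine in $X\in\mathcal X$ and linear in $(\lambda,\rho)\in\mathcal D\times\mathcal D$. We have $\opt(\lambda)\le\cost_\lambda(P)$ and $\opt(\rho)\le\cost_\rho(Q)$. So, by Theorem~\ref{thm:two}, for each pair $(\lambda,\rho)$ some $X$ has $\Phi\le0$. By von Neumann's minimax theorem, a single $X$ has $\Phi\le0$ for all pairs. The pairs $(d,0)$ and $(0,d)$ give \eqref{eq:lp} for $d\in\mathcal D$, and scaling gives it for every compatible $d$.
\end{proof}

\begin{remark}
Applying Theorem~\ref{thm:main} along a balanced binary tree shows that for any lotteries $P_1,\dots,P_k$ there is a lottery $X$ with $\cost_d(X)\le k^{O(1)}\min_i\cost_d(P_i)$ for all compatible $d$. It can be found by one linear program, as in Section~\ref{sec:mechanism}. Thus any fixed number of predictions or mechanisms can be combined at a loss independent of $n$.
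\end{remark}

We finish by showing that the constant $3$ cannot be improved.

\begin{theorem}\label{thm:tight}
If a randomized mechanism for $n\ge2$ agents is $c$-consistent and $\gamma$-robust, then $\gamma\ge1+(3-c)(n-1)$. This holds even if the metric is known to be a tree metric.
\end{theorem}

\begin{proof}
Let $m=n-1$. The agents are $a_1,\dots,a_{m+1}$ and the items are $z_0,\dots,z_m$. We define two metrics.
\begin{itemize}
\item The metric $\lambda$ is a line. Item $z_t$ lies at $2t$, agent $a_t$ lies at $2t-1$ for $t\le m$, and agent $a_{m+1}$ lies at $2m$.
\item The metric $\rho$ is a star with $m+1$ edges of length $1$. The items occupy the leaves, agent $a_t$ lies at $z_t$ for $t\le m$, and agent $a_{m+1}$ lies at the center.
\end{itemize}
All agents rank the items by their $\lambda$-distance. For $t\le m$, agent $a_t$ breaks her tie for first place in favor of $z_t$; other ties are broken arbitrarily. Both metrics are compatible with these rankings, and $\opt(\rho)=1$.

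The prediction assigns each $a_t$ to $z_{t-1}$. Its $\lambda$-cost is $m$, which is optimal because each of $a_1,\dots,a_m$ is at $\lambda$-distance at least $1$ from every item.

Let $M$ be any perfect matching, and let $j$ be the number of indices $t\le m$ with $M(a_t)=z_t$. Then $\cost_\rho(M)=1+2(m-j)$. On the line, consider for each agent her coordinate minus the coordinate of her item. These differences sum to $m$ for every perfect matching, and at least $j$ of them equal $-1$. Hence $\cost_\lambda(M)\ge m+2j$, and
\[
\cost_\lambda(M)+\cost_\rho(M)\ge3m+1 .
\]
Taking the expectation over the output of the mechanism gives $cm+\gamma\ge3m+1$.
\end{proof}

\begin{corollary}
Let $\alpha(n)$ be the optimal distortion of randomized mechanisms without predictions. For every constant $c>3$ there is a $c$-consistent and $O(\alpha(n))$-robust mechanism. For every constant $c<3$ there is none.
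\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main}, with $P$ the prediction and $Q$ the output of a mechanism of distortion $O(\alpha(n))$. The second follows from Theorem~\ref{thm:tight}, since $\alpha(n)=o(n)$ by~\cite{CHHHR}.
\end{proof}

\end{document}
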